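\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}
\def\Remark{\smallskip\noindent\textbf{Remark.}\ }
\def\Remarks{\smallskip\noindent\textbf{Remarks.}\ }
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\uu}{\underline u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonlinear geometric optics in the large]{Nonlinear geometric optics in the large:\\ grazing rays, caustics, and resonances}
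\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify weakly nonlinear geometric optics in $H^1$, on any finite time interval, for second-order hyperbolic Dirichlet problems with Lipschitz nonlinearity. The initial phases are arbitrary smooth functions without critical points. Rays may be reflected repeatedly, focus, and graze the boundary to any order, and no coherence, nonresonance, or transversality condition is imposed. The one geometric assumption is that reflections do not accumulate in finite time. For the wave operator this holds in every domain with compact analytic boundary and outside any finite collection of disjoint smooth convex bodies. The solution is a mean field plus a countable sum of waves, whose amplitudes solve a single system of profile equations on phase space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the oscillations of solutions to semilinear hyperbolic Dirichlet problems, in the norm of $H^1$ and on arbitrarily long time intervals. The model case is the wave operator $\Box=\Delta-\partial_t^2$ in a cavity or outside several obstacles. A wave train in such a domain is reflected many times, grazes the boundary, passes through caustics, and overlaps itself. Where branches overlap, the nonlinearity can combine them into new waves, which then do the same. We show that geometric optics accounts for all of this.

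Earlier results treat these phenomena separately. Cheverry \cite{Che} studied a wave that grazes the boundary to first order; see also Dumas \cite{Dum}. Our starting point is the work of Wang and Williams \cite{WW1}, who allow grazing of any order. Their theorem holds for a short time under two assumptions: the grazing set is a $C^1$ submanifold of codimension two, and the reflected flow map is injective and nonsingular away from that set. They later showed that the first assumption can fail for a plane wave and a strictly convex obstacle \cite{WW2}, and both assumptions remain in their work on pulses \cite{WW3}. In these papers only two phases meet, and they do not resonate.

In the absence of a boundary, Joly, M\'etivier, and Rauch \cite{JMR96} followed oscillations through caustics for Lipschitz nonlinearities, excluding resonances among the branches. Resonant expansions \cite{HMR} have been justified under a transversality condition in one space dimension \cite{JMR93}, and in several dimensions under a coherence condition that rules out focusing \cite{JMR95}. These last two papers allow general smooth nonlinearities, for which focusing can cause blow-up.

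All of these hypotheses concern phases that appear during the evolution. They are hard to check after a few reflections, and they fail in simple examples; see \S\ref{examples}. We make no hypothesis about such phases.

Let $\Omega=\{\beta>0\}\subset\RR^n$ be an open set whose boundary is compact, $C^\infty$, and possibly empty, with $d\beta\ne0$ on $\partial\Omega$. Put $M=\RR_t\times\overline\Omega$ and $\Omega_T=(0,T)\times\Omega$. We write $m=(t,x)$ for points, $\zeta=(\tau,\xi)$ for covectors, and $\nabla$ for the spacetime gradient. Let
\[
P=\sum_{j,k=0}^n\partial_j\,g^{jk}(m)\,\partial_k,\qquad p(m,\zeta)=\sum_{j,k=0}^n g^{jk}(m)\zeta_j\zeta_k,\qquad \partial_0=\partial_t .
\]
The coefficients are real, symmetric, and bounded on $\RR^{n+1}$ with all their derivatives. We suppose that $g^{00}=-1$ and that $(g^{jk})_{j,k\ge1}$ is uniformly positive definite. For $\xi\neq0$ the equation $p=0$ then has two roots $\tau_-(m,\xi)<0<\tau_+(m,\xi)$. The problem is
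\begin{equation}\label{prob}
\begin{cases}
Pu^\eps=f(m,u^\eps,\nabla u^\eps)&\text{in }\Omega_T,\\
u^\eps=0&\text{on }(0,T)\times\partial\Omega,\\
u^\eps=u_0+\eps\sum_{l} U_l(x,\varphi_l/\eps)&\text{at }t=0,\\
\partial_tu^\eps=u_1+\sum_{l}\tau_l\,\partial_\vartheta U_l(x,\varphi_l/\eps)&\text{at }t=0.
\end{cases}
\end{equation}
Here $u_0\in H^1_0(\Omega)$, $u_1\in L^2(\Omega)$, and the sums are finite. Each $\varphi_l$ is a real $C^\infty$ function without critical points on an open set $Y_l\subset\Omega$, and $\tau_l$ is one of the two functions $\tau_\pm(0,x,d\varphi_l)$. Each $U_l(x,\vartheta)\in C_c^\infty(Y_l\times\mathbb T)$ has mean zero in $\vartheta$.

\begin{ass}\label{Af}
The function $f:\Omega_T\times\mathbb C^{n+2}\to\mathbb C$ satisfies $f(m,0)=0$ and
\[
|f(m,v)-f(m',v')|\le C_f\big(|v-v'|+|m-m'|\,|v|\big).
\]
\end{ass}

\begin{ass}\label{Az}
No ray \textup(Definition \ref{ray}\textup) meets the boundary infinitely often in a bounded time interval.
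\end{ass}

\Remarks
1. Lower-order terms of $P$ can be placed in $f$. A real nonlinearity is included by setting $f(m,v)=f(m,\operatorname{Re}v)$.

\noindent
2. Assumption \ref{Az} involves only $P$ and $\Omega$. By Proposition \ref{nozeno} it holds unless some point of infinite-order contact is a limit of gliding points. For $P=\Box$ it therefore holds when $\partial\Omega$ is analytic, and whenever lines have finite-order contact with $\partial\Omega$. It also holds outside finitely many disjoint compact convex bodies, however flat their boundaries are. For a domain in which it fails see Halpern \cite{Hal}.

\smallskip
A \emph{phase} is a real $C^\infty$ function on an open subset of $\Omega_T$. A phase $\phi$ is \emph{characteristic} if $d\phi\ne0$ and $p(m,d\phi)=0$ throughout its domain. The main result follows; Theorem \ref{mt2} is a more precise version.

\begin{theo}\label{mt}
Suppose that Assumptions \ref{Af} and \ref{Az} hold, and let $T>0$ be arbitrary. There are characteristic phases $\phi_1,\phi_2,\dots$, depending only on $P$, $\Omega$, $T$ and the pairs $(\varphi_l,\tau_l)$, such that the solution of \eqref{prob} satisfies
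\begin{equation}\label{main}
\begin{gathered}
\lim_{\eps\to0}\|u^\eps-\uu^\eps\|_{L^2(\Omega_T)}=0,\\
\lim_{N\to\infty}\limsup_{\eps\to0}\Big\|\nabla u^\eps-\nabla\uu^\eps-\sum_{j\le N}a_j^\eps e^{i\phi_j/\eps}\nabla\phi_j\Big\|_{L^2(\Omega_T)}=0 .
\end{gathered}
\end{equation}
The mean field $\uu^\eps$ and the coefficients $a_j^\eps$ are obtained from the unique solution of the profile equations \eqref{pe1}--\eqref{pe3}, in which $\eps$ occurs only through the initial data. The families $(\uu^\eps,\nabla\uu^\eps)$ and $a_j^\eps$ are slow.

If $P$, $\partial\Omega$ and the $\varphi_l$ are real analytic, then every sequence $\eps\to0$ has a subsequence along which $\uu^\eps$ converges in $H^1$ and every $a_j^\eps$ converges in $L^2$.
\end{theo}

``Slow'' means that no energy lies at frequencies as large as a negative power of $\eps$.

\begin{defn}\label{slow}
Let $X$ be an open set. A bounded family $a^\eps$ in $L^2(X)$ is \emph{slow} if for every $\mu>0$ there is a family $\tilde a^\eps$ with $\|a^\eps-\tilde a^\eps\|_{L^2(X)}\to0$ and $\|\tilde a^\eps\|_{H^1(X)}=O(\eps^{-\mu})$.
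\end{defn}

The dependence on $\eps$ cannot be removed. For $C^\infty$ data the mean field may have no convergent subsequence (\S\ref{cantor}). The theorem does determine the oscillatory energy in every region, and in particular it locates the shadows.

\begin{cor}\label{energy}
For every measurable set $A\subset\Omega_T$,
\[
\int_A|\nabla u^\eps-\nabla\uu^\eps|^2dm-\sum_{j=1}^\infty\int_A|a_j^\eps|^2|\nabla\phi_j|^2dm\longrightarrow0 .
\]
\end{cor}

\Remark
Whenever Assumptions \ref{Af} and \ref{Az} hold, both geometric assumptions of \cite{WW1} are unnecessary, as is the restriction to short times. Like that paper, this one works at low regularity. We obtain no rate of convergence and no description of the diffracted field that is invisible in $H^1$.

\smallskip\noindent
\textbf{Organization of the paper.}
The profile equations and Theorem \ref{mt2} are stated in \S\ref{defs}. Tangent rays are analyzed in \S\ref{geom}, and the profile equations are solved in \S\ref{solve}. The proof is completed in \S\S\ref{TR}--\ref{error}. Examples are given in \S\ref{examples}, and Appendix \ref{app} verifies Assumption \ref{Az}.

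We end with some comments on the proof and its sources. The strategy of discarding a small set of bad rays and controlling the loss by the energy estimate comes from \cite{JMR96,Che,WW1}. Almost periodic profiles are used in \cite{JMR93,JMR95}. Three further points make the general case accessible.

First, we regard the profile as a square summable function of the covector $\zeta$ at each point, and we leave the factors $e^{i\phi/\eps}$ inside it. Resonances are then encoded by addition of covectors, and they never have to be classified.

Second, smooth phases can resonate on an arbitrary closed set. We split any source term into a slow part, countably many parts carried by exact characteristic phases, and a remainder. The remainder may be characteristic at every point where it is nonzero, but we show that it radiates no energy.

Third, tangent rays cannot simply be discarded, since after a few reflections they may have positive measure. We prove that almost every tangent ray lies on a fold caustic that touches the boundary to infinite order. Ludwig's Airy ansatz \cite{Lud} then applies and gives a phase shift of $5\pi/6$, between the $\pi/2$ of a caustic and the $\pi$ of a reflection. No parametrix at points of higher-order tangency is needed.

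\section{Definitions and the main result}\label{defs}

\subsection{Rays and beams}

On $p^{-1}(0)\setminus0$ the quantities $|\zeta|$, $|\xi|$, $|\tau|$, $|p_\tau|$ are comparable, and $\tau p_\tau<0$. We parametrize null bicharacteristics by $t$, as integral curves of $H=H_p/p_\tau$. A point of $p^{-1}(0)\setminus 0$ over $\partial M$ is \emph{glancing} if $H_p\beta=0$. A glancing point is \emph{strictly diffractive} if $H_p^2\beta>0$, \emph{gliding} if $H_p^2\beta<0$, and \emph{of infinite order} if $H_p^j\beta=0$ for all $j$.

\begin{defn}\label{ray}
A \emph{ray} is a curve $\gamma(t)$ in $p^{-1}(0)\setminus0$ over $M$, defined on an interval in which its contacts with $\partial M$ do not accumulate, that follows $H$ between contacts. At a transversal contact the covector jumps by a multiple of $d\beta$ to the other root of $p$. Every other contact is strictly diffractive, and there $\gamma$ continues along $H$. A ray defined for all $t$ is \emph{complete}.
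\end{defn}

A maximal ray is determined by any one of its interior points. Reflection does not change $\tau$, and $|\dot\tau|\le C|\tau|$. Hence on every ray
\begin{equation}\label{freq}
|\zeta(t)|\le C|\zeta(s)|,\qquad s,t\in[0,T].
\end{equation}

\begin{defn}
Let $t_1\in[0,T)$, let $\varphi$ be a real $C^\infty$ function without critical points on an open set $Y\subset\Omega$, and fix a sign. The corresponding \emph{beam} is the family of maximal rays $\gamma_y$, $y\in Y$, with $\gamma_y(t_1)=(t_1,y,\tau_\pm,d\varphi(y))$.
\end{defn}

Almost every ray of a beam is complete (Proposition \ref{tangent}). Let $x_y(t)$ be the position on such a ray. Define $\partial_yx_y(t)$ by linearizing the flow along $\gamma_y$, disregarding the boundary at tangential contacts, and set
\[
J_y(t)=\det\partial_yx_y(t),\qquad D_y(t)=|p_\tau(\gamma_y(t))\,J_y(t)|^{1/2}.
\]
A time with $J_y(t)=0$ is \emph{focal}, of multiplicity $\dim\ker\partial_yx_y(t)$. Focal times do not accumulate.\footnote{This is the usual definiteness of the crossing form \cite{Dui2}. The form $\partial_\xi^2\tau_\pm$ is semidefinite with radial kernel, and the radial direction is not tangent to the beam by \eqref{liou}.} A time that is neither focal nor a contact time is \emph{ordinary}. For $s<t$ put
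\begin{equation}\label{kappa}
\kappa_y(t,s)=\exp\Big(i\sgn\tau\,\big(\pi N_{\rm r}+\tfrac\pi2N_{\rm f}+\tfrac\pi3N_{\rm g}\big)\Big).
\end{equation}
Here $N_{\rm r}$, $N_{\rm f}$, $N_{\rm g}$ count the reflections, the focal times with multiplicity, and the tangential contacts of $\gamma_y$ in $(s,t)$.

\subsection{The phases}

A \emph{set of sheets} for a beam is a countable set of characteristic phases with the following property. For almost every $(t,y)\in(0,T)\times Y$, one of them satisfies $\phi(m)=\varphi(y)$ and $d\phi(m)=\zeta$, where $(m,\zeta)=\gamma_y(t)$. Every beam has one, by Lemma \ref{beams}.

Let $\psi$ be any phase. A \emph{set of resonant phases} for $\psi$ is a countable set of characteristic phases $\phi$ for which the union $R_\psi$ of the sets $\{d\phi=d\psi\}$ satisfies
\begin{equation}\label{res}
|\{d\phi'=d\psi\}\setminus R_\psi|=0\quad\text{for every characteristic phase }\phi'.
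\end{equation}
To obtain one, maximize the size of $R_\psi$ with respect to a finite measure equivalent to Lebesgue measure. The maximum is attained by the union of a maximizing sequence.

\begin{defn}\label{adm}
A countable family $\Phi$ of phases is \emph{admissible} if it contains
\begin{enumerate}
\item the zero phase on $\Omega_T$, and a set of sheets for the beam defined at $t=0$ by each $(\varphi_l,\tau_l)$;
\item all integer combinations of its members, each on the common domain of the members that occur;
\item a set of resonant phases for each of its members;
\item for each characteristic $\phi\in\Phi$ and each rational $t_1\in(0,T)$, sets of sheets for the beams defined by $\phi(t_1,\cdot)$ and the sign of $\partial_t\phi$.
\end{enumerate}
\end{defn}

Each operation adds countably many phases, so repeating them produces an admissible family. The beams in (4) cover the graph of $d\phi$.

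\subsection{Profile equations}

A function $V(m,\zeta)$ on $\Omega_T\times\RR^{n+1}$ is \emph{carried} by a family of phases if it vanishes off the graphs of their differentials. We identify functions that differ only over a null set of points $m$. A \emph{profile} is a Borel function, scalar or vector valued, that is carried by countably many phases and satisfies
\[
\|V\|^2:=\int_0^T\|V(t)\|^2dt<\infty,\qquad \|V(t)\|^2:=\int_\Omega\sum_{\zeta\in\RR^{n+1}}|V(t,x,\zeta)|^2dx .
\]
Profiles form a Hilbert space $\cP$. We write $[a,\psi]$ for the profile equal to $a(m)$ when $\zeta=d\psi(m)$ and to $0$ otherwise. The profile attached to a wave $ae^{i\psi/\eps}$ will be $[ae^{i\psi/\eps},\psi]$.

Let $\mathbb B$ be the compact group of all characters $\mathbf e$ of the discrete group $\RR^{n+1}$, with Haar probability measure. For a $\mathbb C^{n+2}$-valued profile define
\begin{equation}\label{F}
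\cF(V)(m,\zeta)=\int_{\mathbb B}f\Big(m,\sum_{\zeta'}V(m,\zeta')\mathbf e(\zeta')\Big)\overline{\mathbf e(\zeta)}\,d\mathbf e ,
\end{equation}
where the sum converges in $L^2(\mathbb B)$. In other words, we apply $f$ to the almost periodic function $X\mapsto\sum V(m,\zeta)e^{i\zeta\cdot X}$ and take Fourier coefficients.

The unknowns are a finite-energy function $\uu$ and a scalar function $W$, carried by countably many characteristic phases, with $\zeta W\in\cP$. The first equation is
\begin{equation}\label{pe1}
P\uu=F(\cdot,0),\qquad \uu|_{\partial M}=0,\qquad(\uu,\partial_t\uu)|_{t=0}=(u_0,u_1).
\end{equation}
The second is required for every beam and almost every $(t,y)\in(0,T)\times Y$:
\begin{equation}\label{pe2}
\begin{split}
D_y(t)W(\gamma_y(t))={}&\kappa_y(t,0)D_y(0)W_0(\gamma_y(0))\\
&+\int_0^t\kappa_y(t,s)D_y(s)\frac{F}{p_\tau}(\gamma_y(s))\,ds .
\end{split}
\end{equation}
They are coupled by
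\begin{equation}\label{pe3}
F=\cF(V),\qquad V=[(\uu,\nabla\uu),0]+(0,\zeta W).
\end{equation}
If $U_l=\sum_{k\neq0}U_{l,k}(x)e^{ik\vartheta}$, the datum that corresponds to \eqref{prob} is
\begin{equation}\label{W0}
W_0^\eps(0,x,\zeta)=\sum_l\sum_{k\ne0}iU_{l,k}(x)e^{ik\varphi_l(x)/\eps}\,\one_{\{\zeta=k(\tau_l(x),d\varphi_l(x))\}} .
\end{equation}

To explain \eqref{pe2}, let $\phi$ be characteristic and put $T_\phi=p_\zeta(m,d\phi)\cdot\nabla$. Then
\begin{equation}\label{wkb}
P\big(-i\eps\,be^{i\phi/\eps}\big)=\big(T_\phi b+(P\phi)b-i\eps Pb\big)e^{i\phi/\eps}.
\end{equation}
Since $\operatorname{div}T_\phi=2P\phi$, along the rays of $\phi$ we have
\begin{equation}\label{transport}
T_\phi b+(P\phi)b=\frac{p_\tau}{D}\frac d{dt}(Db).
\end{equation}
Also $\phi$ is constant on its rays. Thus \eqref{pe2} is the integrated transport equation, with the jumps \eqref{kappa}.

\subsection{Main theorem}

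Fix an admissible family $\Phi$, and list its characteristic members as $\phi_1,\phi_2,\dots$, allowing repetitions. Choose Borel sets $E_j$, each with compact closure in the domain of $\phi_j$, so that the sets
\[
\Gamma_j=\{(m,d\phi_j(m)):m\in E_j\}
\]
partition the union of the graphs of the $d\phi_j$.

\begin{theo}\label{mt2}
Suppose that Assumptions \ref{Af} and \ref{Az} hold, and let $T>0$.

\textup{(a)} For each $\eps$, equations \eqref{pe1}--\eqref{pe3} with datum \eqref{W0} have a unique solution $(\uu^\eps,W^\eps)$, and $W^\eps$ is carried by $\Phi$.

\textup{(b)} Put $a_j^\eps(m)=\one_{E_j}(m)e^{-i\phi_j(m)/\eps}W^\eps(m,d\phi_j(m))$. The families $(\uu^\eps,\nabla\uu^\eps)$ and $a_j^\eps$ are slow, and the solution of \eqref{prob} satisfies \eqref{main}.

\textup{(c)} Let $\eps\to0$ along a sequence such that
\begin{equation}\label{conv}
e^{i\psi/\eps}\text{ converges almost everywhere on }\{d\psi=0\}\text{, for each }\psi\in\Phi .
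\end{equation}
Then $\uu^\eps$ converges in $H^1(\Omega_T)$ and each $a_j^\eps$ converges in $L^2(\Omega_T)$. If $P$, $\partial\Omega$ and the $\varphi_l$ are real analytic, $\Phi$ can be chosen so that every sequence has a subsequence satisfying \eqref{conv}.
\end{theo}

\section{Standard-form coordinates and tangent rays}\label{geom}

Near a point of $\partial M$ there are coordinates $(r,z)\in\RR\times\RR^n$, with duals $(\lambda,\eta)$, in which $M=\{r\ge0\}$ and $p$ is a positive multiple of
\begin{equation}\label{sf}
\lambda^2+q(r,z,\eta).
\end{equation}
Here $q$ is a quadratic form in $\eta$ of signature $(n-1,1)$; see \cite[\S3]{WW1}.

\begin{lem}\label{flat}
A $C^\infty$ function on a manifold vanishes to infinite order at almost every point of its zero set. Consequently, an identity between smooth functions that holds on a measurable set may be differentiated almost everywhere on that set.
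\end{lem}

\begin{proof}
A zero of $G$ of finite order lies on one of the countably many hypersurfaces $\{\partial^\alpha G=0,\ d\partial^\alpha G\ne0\}$.
\end{proof}

\subsection{Itineraries}

The ray $\gamma_y$ does not depend smoothly on $y$ near a tangency, so we embed it in a smooth family. Fix a beam and a compact interval $I\ni t_1$ with rational endpoints. An \emph{itinerary} $\iota$ on $I$ is a finite set of disjoint closed subintervals of $I\setminus\{t_1\}$ with rational endpoints, each marked r or g. There are countably many itineraries in all.

Let $\gamma_y^\iota$ start at $\gamma_y(t_1)$ and follow $H$. It is reflected if it meets $\partial M$ during an r-interval, and at other times it disregards the boundary. Let $Y_\iota$ be the set of $y$ for which, along $\gamma^\iota_y$,
\begin{itemize}
\item $\beta>0$ at all times of $I$ outside the interiors of the marked intervals;
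\item each r-interval contains exactly one contact, which is transversal;
\item on each g-interval $\beta$ has positive second derivative and an interior minimum.
\end{itemize}
The set $Y_\iota$ is open, and on it the arcs of $\gamma_y^\iota$ between reflections depend smoothly on $y$. Let $K_\iota\subset Y_\iota$ be the set where all the minima are $0$. For $y\in K_\iota$ we have $\gamma_y^\iota=\gamma_y$ on $I$. Conversely, if $\gamma_y$ is defined on $I$ and is interior at its endpoints, then $y$ belongs to some $K_\iota$.

Each arc sweeps out an immersed Lagrangian manifold $\Lambda\subset p^{-1}(0)$ with coordinates $(t,y)$. The flow and the reflections preserve the Liouville form on $p^{-1}(0)$, so
\begin{equation}\label{liou}
\zeta\cdot dm|_\Lambda=d\varphi(y)\ne0 .
\end{equation}

\subsection{Almost every tangency is a fold}

\begin{prop}\label{tangent}
For almost every $y\in Y$ the ray $\gamma_y$ is complete, and each of its tangential contacts has the following structure. There are coordinates $(z,\sigma)$ on $\Lambda$ near the contact in which the projection to spacetime is
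\begin{equation}\label{fold}
(z,\sigma)\mapsto(r,z)=(c(z)+\sigma^2,z).
\end{equation}
At the contact $\sigma=0$, $\partial_\sigma\lambda\neq0$, $H_p\sigma\ne0$, and $c$ vanishes to infinite order.
\end{prop}

\begin{proof}
\textbf{1.} Let $G(t,y)$ be smooth. Sard's theorem, applied to the projection of the manifold $\{G=0,\ dG\ne0\}$ to $y$, shows that for almost every $y$ and all $t$
\begin{equation}\label{sard}
G=\partial_tG=0\ \text{ at }(t,y)\quad\Longrightarrow\quad dG=0\ \text{ at }(t,y).
\end{equation}
Apply this to the restrictions of $\beta$ and $H_p\beta$ to $\Lambda$. Suppose that $\beta=H_p\beta=H_p^2\beta=0$ at a point of $\Lambda$ whose label $y$ is not exceptional. Then $d\beta$ and $dH_p\beta$ annihilate $T\Lambda$. As $\Lambda$ is Lagrangian, both Hamilton fields are tangent to it, so $\{\beta,H_p\beta\}=0$. But this bracket equals $\pm2p(m,d\beta)\ne0$. Hence there is no such point.

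Suppose that a maximal ray ends at a finite time. By Assumption \ref{Az} it has a last arc, which ends at a glancing point that is not strictly diffractive. Since $\beta>0$ on that arc, $H_p^2\beta=0$ at the endpoint. Choose an itinerary that ends on the last arc, and extend its last manifold $\Lambda$ along $H$. The preceding paragraph places $y$ in one of countably many null sets. So almost every ray is complete.

\textbf{2.} Now work near a strictly diffractive contact, in the coordinates \eqref{sf}. There $H_p\lambda\ne0$, so $\Sigma=\Lambda\cap\{\lambda=0\}$ is a manifold parametrized by $y$. Let $Z=\Sigma\cap\{r=0\}$ be the set of tangencies. We may remove null subsets of $\Sigma$ from $Z$, and we may pass to the members of a countable open cover. By \eqref{sard} we can suppose that $dr|_{T\Lambda}=0$ on $Z$.

Near $Z$ the map $(z,\eta):\Sigma\to T^*\partial M$ is then an immersion. We identify $\Sigma$ locally with its image $L$. Since $\lambda=0$ on $\Sigma$, \eqref{liou} gives $\eta\cdot dz|_L=d\varphi\neq0$. In particular $L$ is Lagrangian. The function $q_0=q(0,z,\eta)$ vanishes on $Z$, so by Lemma \ref{flat} we can suppose that $dq_0|_{TL}=0$, that is $H_{q_0}\in TL$, on $Z$.

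\textbf{3.} We claim that $z$ is a coordinate system on $L$ near almost every point of $Z$. If not, $dz|_{TL}$ has a constant rank less than $n$ on a set $Z'\subset Z$ of positive measure. After localizing where a fixed minor is nonzero, we find a smooth nonvanishing vector field $X_1$ on $L$ with $X_1z=0$ on $Z'$. Let $X_2$ be a smooth vector field on $L$ equal to $H_{q_0}$ on $Z$, so that $X_2z=\partial_\eta q_0$ there.

Differentiating these identities by Lemma \ref{flat} gives $[X_1,X_2]z=\partial_\eta^2q_0\,X_1\eta$ almost everywhere on $Z'$. The symplectic form vanishes on the pair $X_1$, $[X_1,X_2]$. Hence, almost everywhere on $Z'$,
\[
0=X_1\eta\cdot[X_1,X_2]z=2q_0(z,X_1\eta),\qquad 0=X_1q_0=\partial_\eta q_0\cdot X_1\eta .
\]
Thus $X_1\eta$ and $\eta$ are nonzero orthogonal null covectors for a Lorentzian form, so they are proportional. The radial field is therefore tangent to $L$, which forces $\eta\cdot dz$ to vanish on $TL$. This contradicts step \textbf{2}.

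\textbf{4.} We may now take $(z,\lambda)$ as coordinates on $\Lambda$ and write $r=R(z,\lambda)$. Both $R(\cdot,0)$ and $R_\lambda(\cdot,0)$ vanish on $Z$. By Lemma \ref{flat}, the Hessian of $R$ is $R_{\lambda\lambda}d\lambda^2$ at almost every point of $Z$. There $0<H_p^2r=R_{\lambda\lambda}(H_p\lambda)^2$, so $R_{\lambda\lambda}>0$.

The Morse lemma with parameters gives $R=c(z)+\sigma^2$ with $\partial_\lambda\sigma\neq0$. On $Z$ we have $R=R_\lambda=0$, hence $\sigma=c=0$. By Lemma \ref{flat}, $c$ vanishes to infinite order almost everywhere on $Z$. At such points $2(H_p\sigma)^2=H_p^2r>0$.
\end{proof}

\subsection{Comparison of beams}

\begin{lem}\label{beams}
\textup{(a)} Every beam has a set of sheets. The map $(t,y)\mapsto(t,x_y(t))$ takes null sets to null sets, and preimages of null sets are null.

\textup{(b)} Let $G\ge0$ be a Borel function that vanishes off the beam and over $\partial M$. For each $t$,
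\begin{equation}\label{area}
\int_YG(\gamma_y(t))|J_y(t)|\,dy=\int_\Omega\sum_\zeta G(t,x,\zeta)\,dx .
\end{equation}

\textup{(c)} Consider the complete rays $\gamma_y=\gamma'_{y'}$ common to two beams. The correspondence $y\leftrightarrow y'$ preserves null sets. For almost every such $y$, the functions $D_y$ and $D'_{y'}$ differ by a positive constant factor, and $\kappa_y=\kappa'_{y'}$.
\end{lem}

\begin{proof}
Off the boundary, the map in (a) is pieced together from countably many smooth maps, one for each arc of each itinerary. Almost every $(t,y)$ is ordinary. Near such a point the smooth map is a diffeomorphism, and by \eqref{liou} $\Lambda$ is the graph of $d\phi$ with $\phi=\varphi(y)$. This proves (a). Distinct labels give disjoint rays, so (b) is the area formula.

For (c), each common ray has a rational time that is ordinary for both beams. It therefore suffices to treat countably many local situations of the following kind. At a fixed time the two smooth families are graphs of $d_x\phi$ and $d_x\phi'$, and $y$, $y'$ are both diffeomorphic to the position $x$. The claim about null sets follows. By Lemma \ref{flat}, the Hessians of $\phi$ and $\phi'$ agree almost everywhere on $\{d_x\phi=d_x\phi'\}$. At those points the two families have the same tangent plane, and it is transported by the same linearized flow. Hence $\partial_yx_y(t)$ and $\partial_{y'}x'_{y'}(t)$ differ by a constant invertible matrix.
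\end{proof}

\section{Solution of the profile equations}\label{solve}

Write $\|w(t)\|_E=\|(w,\nabla w)(t)\|_{L^2(\Omega)}$. We use the following classical facts \cite{Ika}, \cite[\S24.1]{Hor}. The Dirichlet problem for $P$ is well posed for data in $H^1_0\times L^2$ and sources in $L^2$, and
\begin{equation}\label{E}
\|w(t)\|_E^2\le C\Big(\|w(s)\|_E^2+\int_s^t\|Pw(t')\|^2_{L^2(\Omega)}dt'\Big),\qquad0\le s\le t\le T.
\end{equation}
If the Cauchy data vanish, then also
\begin{equation}\label{H2}
\|w\|_{H^2(\Omega_T)}\le C\|Pw\|_{H^1(\Omega_T)} .
\end{equation}

\subsection{Linear energy estimate}

\begin{prop}\label{linprof}
Let $F\in\cP$. Let $W_0$ be a Borel function over $\{0\}\times\Omega$ that vanishes off countably many beams, with $\|\zeta W_0\|^2:=\int_\Omega\sum_\zeta|\zeta W_0|^2dx<\infty$. Then \eqref{pe2} has a unique solution $W$, and for almost every $t$
\begin{equation}\label{PE}
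\|\zeta W(t)\|^2\le C\Big(\|\zeta W_0\|^2+\int_0^t\|F(s)\|^2ds\Big).
\end{equation}
If $F$ is carried by $\Phi$ and $W_0=W_0^\eps$, then $W$ is carried by $\Phi$.
\end{prop}

\begin{proof}
\textbf{1.} Take countably many phases $\psi$ carrying $F$, and a set of resonant phases for each. List beams covering the graphs of the resonant phases, together with the beams of $W_0$, as $B_1,B_2,\dots$. On those complete rays of $B_j$ that belong to no earlier beam, define $W$ by \eqref{pe2}. Put $W=0$ elsewhere.

By \eqref{freq}, the comparability of $|p_\tau|$ and $|\zeta|$, and the Cauchy--Schwarz inequality,
\[
|\zeta W|^2(\gamma_y(t))|J_y(t)|\le C|\zeta W_0|^2(\gamma_y(0))|J_y(0)|+C\int_0^t|F|^2(\gamma_y(s))|J_y(s)|\,ds .
\]
Integrate in $y$ and sum over $j$. No ray is used twice, so \eqref{area} gives \eqref{PE}. It also shows that the integral in \eqref{pe2} converges for almost every $y$. The function $W$ is carried by sheets of the $B_j$, which gives the last assertion by Definition \ref{adm}.

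\textbf{2.} Let $B$ be any beam. On the rays it shares with some $B_j$, equation \eqref{pe2} holds almost everywhere by Lemma \ref{beams}(c). On its other rays $W$ and $W_0$ vanish. So does $F(\gamma_y(s))$, for almost every $(s,y)$. Indeed, a point of a sheet $\phi'$ of $B$ at which $F\ne0$ lies over one of the sets $\{d\phi'=d\psi\}$. By \eqref{res}, outside a null set it then lies on the graph of a resonant phase, and hence on some $B_j$.

Thus \eqref{pe2} holds for $B$. Any two solutions lie on countably many beams, on which \eqref{pe2} determines them. This proves uniqueness.
\end{proof}

\subsection{The nonlinear term}

By Plancherel's theorem on $\mathbb B$, for almost every $m$
\begin{equation}\label{lip}
\sum_\zeta|\cF(V)-\cF(V')|^2(m,\zeta)\le C_f^2\sum_\zeta|V-V'|^2(m,\zeta).
\end{equation}
We next compute $\cF$ on finite sums. Consider
\begin{equation}\label{simple}
v=a_0+\sum_{j=1}^Na_je^{i\psi_j/\eps},\qquad V=[a_0,0]+\sum_{j=1}^N[a_je^{i\psi_j/\eps},\psi_j].
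\end{equation}
Here $a_0\in L^2$, and for $j\ge1$ the function $a_j$ is bounded with compact support in the domain of the phase $\psi_j$. The function $\vartheta\mapsto f(m,a_0+\sum a_je^{i\vartheta_j})$ on $\mathbb T^N$ has Lipschitz constant at most $C_f\sum_{j\ge1}|a_j(m)|$. Its Fej\'er polynomial $\sum_kc_k(m)e^{ik\cdot\vartheta}$ of order $L$ therefore satisfies
\begin{equation}\label{fejer}
\Big|f\Big(m,a_0+\sum a_je^{i\vartheta_j}\Big)-\sum_kc_k(m)e^{ik\cdot\vartheta}\Big|\le\delta_L\sum_{j\ge1}|a_j(m)|
\end{equation}
for all $\vartheta$, where $\delta_L\to0$ depends only on $L$, $N$ and $C_f$.

If $k_j\ne0$ then $|c_k|\le C_f|a_j|$. So for $k\ne0$ the coefficient $c_k$ is bounded, with compact support in the domain of $k\cdot\psi$. Take first $\vartheta_j=\psi_j/\eps$ in \eqref{fejer}, and then $e^{i\vartheta_j}=e^{i\psi_j/\eps}\mathbf e(d\psi_j)$. Plancherel's theorem gives
\begin{equation}\label{fejer2}
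\begin{split}
\Big\|f(m,v)-\sum_kc_ke^{ik\cdot\psi/\eps}\Big\|_{L^2}&\le\delta_L\sum_{j\ge1}\|a_j\|_{L^2},\\
\Big\|\cF(V)-\sum_k[c_ke^{ik\cdot\psi/\eps},k\cdot\psi]\Big\|&\le\delta_L\sum_{j\ge1}\|a_j\|_{L^2}.
\end{split}
\end{equation}
Nothing has been assumed about linear relations among the $d\psi_j$. The profiles \eqref{simple} are dense in $\cP$. So by \eqref{lip} and \eqref{fejer2}, $\cF$ maps $\cP$ to $\cP$ and preserves the property of being carried by $\Phi$.

\subsection{Convergence of the Picard iterates}\label{picard}

Set $V^0=0$. Given $V^\nu$, solve \eqref{pe1} and \eqref{pe2} with $F=\cF(V^\nu)$, and form $V^{\nu+1}$ as in \eqref{pe3}. By \eqref{E}, \eqref{PE} and \eqref{lip},
\[
\|(V^{\nu+1}-V^\nu)(t)\|^2\le C\int_0^t\|(V^\nu-V^{\nu-1})(s)\|^2ds .
\]
The norms $\|\zeta W_0^\eps\|$ are bounded, so $\|V^{\nu+1}-V^\nu\|^2\le C(CT)^\nu/\nu!$ uniformly in $\eps$. The iterates are carried by $\Phi$. They converge, uniformly in $\eps$, to a profile $V^\eps$ that solves \eqref{pe1}--\eqref{pe3}. The same inequality and Gronwall's lemma give uniqueness. This proves Theorem \ref{mt2}(a).

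\section{Truncation and regularization}\label{TR}

\subsection{Slow families}

From now on we often omit the superscript $\eps$. An \emph{amplitude} on an open set $O$ is a slow family that is uniformly bounded and vanishes outside a fixed compact subset of $O$. Let $\tilde a$ be the mollification of an amplitude $a$ at scale $\eps^\mu$. Definition \ref{slow}, with exponent $\mu/2$, gives
\begin{equation}\label{moll}
\|a-\tilde a\|_{L^2}\to0,\qquad\|\tilde a\|_{C^k}=O(\eps^{-k\mu}).
\end{equation}

\begin{lem}\label{S}
\textup{(a)} Slow families form a vector space that is closed for the seminorm $\limsup_{\eps\to0}\|\cdot\|_{L^2}$ and contains all $L^2$ functions independent of $\eps$. If $a$ is slow and $G$ satisfies the conditions of Assumption \ref{Af}, then $G(m,a)$ is slow. The product of an amplitude with an amplitude, or with a fixed bounded function, is an amplitude.

\textup{(b)} If $a$ is an amplitude on the domain of a phase $\psi$, so is $\one_{\{d\psi=0\}}ae^{i\psi/\eps}$.

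\textup{(c)} Let $a$ be an amplitude on the domain of $\psi$ that vanishes almost everywhere on $\{d\psi=0\}$. Let $b$ be bounded in $L^2$, and within $o(1)$ in $L^2$ of a family that is $O(\eps^{-1/2})$ in $H^1$. Then $\int a\,\overline b\,e^{i\psi/\eps}dm\to0$.

\textup{(d)} If $w$ has zero Cauchy and Dirichlet data and $Pw$ is slow, then $(w,\nabla w)$ is slow.
\end{lem}

\begin{proof}
For closedness in (a), apply the definition with exponent $\mu/2$ to the $\nu$th term of an approximating sequence, and let $\nu=\nu(\eps)$ tend to infinity slowly. Fixed functions are then slow because $H^1$ is dense in $L^2$. Difference quotients show that $\|G(m,\tilde a)\|_{H^1}\le C\|\tilde a\|_{H^1}$. Products are covered because multiplication is Lipschitz on bounded sets.

For (b), let $Z$ be the set of points of the fixed compact support of $a$ at which $d\psi$ vanishes to infinite order. By Lemma \ref{flat} we may replace $\{d\psi=0\}$ by $Z$. The mollification $\tilde a$ of $\one_Za$ at scale $\eps^\mu$ is supported within $\eps^\mu$ of $Z$, where $d\psi=O(\eps)$ by Taylor's formula. Hence $\tilde ae^{i\psi/\eps}$ is $O(\eps^{-\mu})$ in $H^1$.

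In (c), inserting a suitable cutoff from $C_c^\infty(\{d\psi\ne0\})$ changes the integral by an arbitrarily small amount, uniformly in $\eps$. Replace $a$ by its mollification at scale $\eps^{1/2}$ and $b$ by its $H^1$ approximation. One integration by parts then gives $O(\eps^{1/2})$.

Part (d) follows from \eqref{E} and \eqref{H2}.
\end{proof}

\subsection{Families with a profile}

\begin{defn}
A pair of families $(v^\eps,V^\eps)$ is \emph{simple} if it has the form \eqref{simple}, with fixed phases $\psi_j$, a slow family $a_0$, and amplitudes $a_1,\dots,a_N$. For bounded families in $L^2(\Omega_T)$ and $\cP$ we write $v^\eps\sim V^\eps$ if for every $\delta>0$ there is a simple pair $(v^\eps_\delta,V^\eps_\delta)$ with
\[
\limsup_{\eps\to0}\big(\|v^\eps-v_\delta^\eps\|_{L^2}+\|V^\eps-V_\delta^\eps\|\big)\le\delta .
\]
\end{defn}

The relation $\sim$ is linear, and it is closed under limits for the same seminorm.

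\begin{lem}\label{sim}
Suppose that $v\sim V$.

\textup{(a)} $\|v\|_{L^2}-\|V\|\to0$.

\textup{(b)} If the values lie in $\mathbb C^{n+2}$, then $f(m,v)\sim\cF(V)$.

\textup{(c)} Suppose that every $V^\eps$ vanishes off $\{\zeta=0\}\cup\bigcup_j\Gamma_j$. Put $v_j=\one_{E_j}V(\cdot,d\phi_j)$. Then $V(\cdot,0)$ and $e^{-i\phi_j/\eps}v_j$ are slow, and
\[
\lim_{N\to\infty}\limsup_{\eps\to0}\Big(\Big\|v-V(\cdot,0)-\sum_{j\le N}v_j\Big\|_{L^2}^2+\sum_{j>N}\|v_j\|_{L^2}^2\Big)=0 .
\]
\end{lem}

\begin{proof}
It suffices to prove (a) and (b) for simple pairs. With $\psi_0=0$,
\[
\|v\|_{L^2}^2-\|V\|^2=\sum_{j\ne k}\int_{\{d\psi_j\ne d\psi_k\}}a_j\cdot\overline{a_k}\,e^{i(\psi_j-\psi_k)/\eps}dm ,
\]
and this tends to $0$ by Lemma \ref{S}(c). Part (b) follows from \eqref{fejer2}, because the coefficients $c_k$ are slow by Lemma \ref{S}(a).

For (c), let $\Pi_N$ be multiplication by the indicator function of $\{\zeta=0\}\cup\bigcup_{j\le N}\Gamma_j$, and let $S_NV=\sum_\zeta(\Pi_NV)(\cdot,\zeta)$. The map $S_N:\cP\to L^2$ is bounded for each finite $N$. For a simple pair $(v_\delta,V_\delta)$ we have
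\begin{align*}
V_\delta(\cdot,0)&=a_0+\sum_{k\ge1}\one_{\{d\psi_k=0\}}a_ke^{i\psi_k/\eps},\\
\one_{E_j}e^{-i\phi_j/\eps}V_\delta(\cdot,d\phi_j)&=\sum_{k\ge1}\one_{E_j\cap\{d\psi_k=d\phi_j\}}a_ke^{i(\psi_k-\phi_j)/\eps}.
\end{align*}
By Lemma \ref{S}(b) the first family is slow and the second is an amplitude. Thus $(S_NV_\delta,\Pi_NV_\delta)$ is simple. Letting $\delta\to0$ gives the slowness asserted in (c), and also $S_NV\sim\Pi_NV$. Since $V=\Pi_\infty V$, part (a) yields
\[
\limsup_{\eps\to0}\|v-S_NV\|_{L^2}=\limsup_{\eps\to0}\|V-\Pi_NV\|\le\delta+\limsup_{\eps\to0}\|(\Pi_\infty-\Pi_N)V_\delta\| .
\]
The last term tends to $0$ as $N\to\infty$, because the amplitudes of $V_\delta$ are uniformly bounded and have fixed compact supports.
\end{proof}

\section{Error analysis}\label{error}

\subsection{Reflections and caustics}

Fix a beam, an itinerary $\iota$, and $y_0\in K_\iota$. Let $s$ be an ordinary time for $\gamma_{y_0}$. Near that point the family $\gamma_y^\iota$ is a graph, so $y$ and $D$ are smooth functions of $m$. For $b\in C_c^\infty$ supported near $y_0$, and for $t$ near $s$, put
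\[
w_b=-i\eps\,\frac{b(y)}{D}\,e^{i\varphi(y)/\eps}.
\]
By \eqref{wkb} and \eqref{transport}, $Pw_b=O(\eps\|b\|_{C^2})$. We quote the classical result of linear geometric optics.

\begin{prop}[\cite{Chaz,Dui1,GM,MF}]\label{KM}
Let $s<s'$ be ordinary times between which $\gamma_{y_0}$ has only transversal contacts. There are a neighborhood of $y_0$ and constants $C,k$ with the following property. If $b$ is supported in that neighborhood, the solution of $Pw=0$, $w|_{\partial M}=0$ with the Cauchy data of $w_b$ at time $s$ satisfies
\[
\|(w-\kappa_{y_0}(s',s)w_b)(t)\|_E\le C\eps\|b\|_{C^k}\quad\text{for $t$ near }s'.
\]
The number $N_{\rm f}$ of focal times in $(s,s')$ is the same for all nearby rays of the family.
\end{prop}

\Remark
Near such a ray the evolution operator is a Fourier integral operator associated with the broken flow, and the estimate is an application of stationary phase. The number $N_{\rm f}$ is the Maslov index \cite{Dui2}. A focal time may coincide with a reflection. A small change in the Hessian of $\varphi$ separates them and changes neither $N_{\rm f}$ nor the signature in the stationary phase formula.

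\subsection{Passage through a tangency}

\begin{prop}\label{airy}
Let $K\subset K_\iota$ be a compact set of labels for which the conclusion of Proposition \ref{tangent} holds. Let $y_0\in K$, let $t_0$ be a time of tangential contact of $\gamma_{y_0}$, and let $s<t_0<s'$ be sufficiently close to $t_0$. There are a neighborhood of $y_0$ and an integer $k$ with the following property.

Let $\mu>0$, and let $b=b^\eps$ be supported in that neighborhood and within distance $\eps^\mu$ of $K$. For small $\eps$, the solution of $Pw=0$, $w|_{\partial M}=0$ with the Cauchy data of $w_b$ at time $s$ satisfies
\[
\big\|\big(w-e^{5\pi i\sgn\tau/6}\,w_b\big)(s')\big\|_E\le C_\mu\,\eps^{1/6}\|b\|_{C^k}.
\]
\end{prop}

The contact is a simple focal point by \eqref{fold}, so this factor is $\kappa_{y_0}(s',s)$.

\begin{proof}
All bounds below are linear in $\|b\|_{C^k}$ for a fixed $k$, and we omit that factor.

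\textbf{1. Normal form.} We use the reduction of \cite{CFU}. Let $S=\varphi(y)$ on $\Lambda$. By \eqref{liou} and \eqref{fold}, $\partial_\sigma S=2\sigma\lambda$. Since $\partial_\sigma\lambda\ne0$, the part of $S$ that is odd in $\sigma$ equals $\sigma^3$ times a nonvanishing even function. After multiplying $\sigma$ by such a function we have
\[
S=\theta+\tfrac23\sigma^3,\qquad\theta\text{ even in }\sigma.
\]
Even smooth functions on $\Lambda$ are smooth functions of $m$ on $\{r\ge c(z)\}$. This applies to $\theta$ and to $\rho=\sigma^2$, which is a defining function for that region.

The two phases of the beam are $\phi=\theta+\frac23\sigma^3$ with $\sigma=\pm\sqrt\rho$. Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $p$. The two eikonal equations give
\begin{equation}\label{eik}
\langle d\theta,d\theta\rangle+\rho\langle d\rho,d\rho\rangle=0,\qquad\langle d\theta,d\rho\rangle=0 .
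\end{equation}
Moreover $\langle d\rho,d\rho\rangle>0$, since $d\rho$ is conormal to $\partial M$ at the contact. The Jacobian $J$ vanishes simply on $\sigma=0$. Separating even and odd parts, we can therefore write
\[
b(y)/D=\rho^{-1/4}(b_0+\sigma b_1),
\]
with $b_0,b_1$ smooth on $\{\rho\ge0\}$. They are supported in the projection of the curves $\gamma_y^\iota$ with $y\in\operatorname{supp}b$.

\textbf{2. The Airy ansatz.} Let $A(X)=(4\pi X/3)^{1/2}\mathsf J_{1/3}(\frac23X^{3/2})$, where $\mathsf J_{1/3}$ is the Bessel function. Then $A''+XA=0$ and $A(0)=0$. As $X\to+\infty$,
\begin{equation}\label{asym}
\begin{split}
A(X)&=2X^{-1/4}\cos\big(\tfrac23X^{3/2}-\tfrac{5\pi}{12}\big)+O(X^{-7/4}),\\
A'(X)&=-2X^{1/4}\sin\big(\tfrac23X^{3/2}-\tfrac{5\pi}{12}\big)+O(X^{-5/4}).
\end{split}
\end{equation}
The functions $\cA=A(\eps^{-2/3}\rho)$ and $\cB=-i\eps^{1/3}A'(\eps^{-2/3}\rho)$ are uniformly bounded. They satisfy $d\cA=\frac i\eps\cB\,d\rho$ and $d\cB=\frac i\eps\rho\cA\,d\rho$. Following Ludwig \cite{Lud}, set
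\[
v=-i\eps^{5/6}e^{i\theta/\eps}(b_0\cA+b_1\cB)\quad\text{on }\{\rho\ge0\}.
\]
Then
\[
Pv=-i\eps^{5/6}e^{i\theta/\eps}\sum_{j=0}^2(i/\eps)^j(\alpha_j\cA+\alpha_j'\cB).
\]
Here $\alpha_0=Pb_0$, $\alpha_0'=Pb_1$, the coefficients $\alpha_2,\alpha_2'$ vanish by \eqref{eik}, and
\begin{align*}
\alpha_1&=2\langle d\theta,db_0\rangle+2\rho\langle d\rho,db_1\rangle+(P\theta)b_0+\big(\rho P\rho+\langle d\rho,d\rho\rangle\big)b_1,\\
\alpha_1'&=2\langle d\theta,db_1\rangle+2\langle d\rho,db_0\rangle+(P\theta)b_1+(P\rho)b_0 .
\end{align*}
We have $d\phi=d\theta+\sigma\,d\rho$ and $P\phi=P\theta+\sigma P\rho+\langle d\rho,d\rho\rangle/(2\sigma)$. With \eqref{eik} and \eqref{transport} this gives
\[
\alpha_1+\sigma\alpha_1'=\rho^{1/4}(T_\phi+P\phi)(b/D)=0
\]
for both signs of $\sigma$. Hence $\alpha_1=\alpha_1'=0$, and $Pv=O(\eps^{5/6})$ uniformly.

\textbf{3. Vanishing on the caustic.} On $\rho=0$ we have $v=-\eps^{7/6}A'(0)b_1e^{i\theta/\eps}$. Take $\chi\in C_c^\infty(\RR)$ with $\chi(0)=1$, and put
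\[
v_1=\eps^{7/6}A'(0)\,b_1e^{i\theta/\eps}\chi(\eps^{-2/3}\rho).
\]
Then $v+v_1=0$ on $\rho=0$. On the support of $v_1$, \eqref{eik} gives $\langle d\theta,d\theta\rangle=O(\eps^{2/3})$, so $Pv_1=O(\eps^{7/6-4/3})$. That support has measure $O(\eps^{2/3})$. Thus $\|Pv_1\|_{L^2}=O(\eps^{1/6})$.

\textbf{4. Moving the caustic to the boundary.} Extend $v+v_1$ by zero to $\{r<c(z)\}$. Let $Z$ be the set of $z$-coordinates of the contacts of the rays with $y\in K$ near $y_0$. The function $c$ vanishes to infinite order on $Z$.

Along each of these rays both $r$ and $\rho$ are comparable to the square of the time from the contact. Every point of the support of $v+v_1$ lies within $O(\eps^\mu)$ of such a ray. Hence, on that support,
\begin{equation}\label{away}
\dist(z,Z)\ge\eps^{\mu/3}\quad\Longrightarrow\quad \min(r,\rho)\ge C^{-1}\eps^{2\mu/3}.
\end{equation}
Multiplying $c$ by a cutoff at scale $\eps^{\mu/3}$, we obtain a function $c_\eps$ that equals $c$ where $\dist(z,Z)\le2\eps^{\mu/3}$ and is $O(\eps^\infty)$ with all its derivatives. Define
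\[
\tilde v(r,z)=(v+v_1)(r+c_\eps(z),z),\qquad r\ge0 .
\]
This function is smooth and vanishes at $r=0$. Where $\dist(z,Z)<2\eps^{\mu/3}$ this follows from step \textbf{3}, and where $\dist(z,Z)>\eps^{\mu/3}$ it follows from \eqref{away}. The derivatives of $v+v_1$ on $\{\rho\ge0\}$ are bounded by powers of $1/\eps$, so the shift produces errors $O(\eps^\infty)$. Therefore $\|P\tilde v\|_{L^2((s,s')\times\Omega)}=O(\eps^{1/6})$.

\textbf{5. The phase shift.} At the times $s$ and $s'$, the rays with $y\in\operatorname{supp}b$ have $\rho\ge C^{-1}$. At each of these times $\sigma$ has a single sign on them. By \eqref{asym},
\[
\tilde v=e^{-5\pi i\sgn\sigma/12}\,w_b+O(\eps)
\]
in the energy norm at both times. Along a ray $\dot\rho=2\sigma\langle d\rho,d\rho\rangle/p_\tau$, and $\tau p_\tau<0$. So $\sgn\sigma=\sgn\tau$ at time $s$, and $\sgn\sigma=-\sgn\tau$ at time $s'$. Applying \eqref{E} to $w-e^{5\pi i\sgn\tau/12}\tilde v$ finishes the proof.
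\end{proof}

\subsection{The linear problem}

\begin{lem}\label{onebeam}
Consider a beam $(t_1,Y,\varphi,\pm)$ and an amplitude $a$ on $Y$. Suppose that $Pw=0$ and $w|_{\partial M}=0$ for $t>t_1$, and that
\[
(w,\nabla w)(t_1)=\big(0,\,ae^{i\varphi/\eps}(\tau_\pm,d\varphi)\big)+o(1)\quad\text{in }L^2(\Omega).
\]
Define $W$ by $D_y(t)W(\gamma_y(t))=\kappa_y(t,t_1)D_y(t_1)a(y)e^{i\varphi(y)/\eps}$ for $t>t_1$, and by $W=0$ elsewhere. Then $\one_{\{t>t_1\}}(w,\nabla w)\sim(0,\zeta W)$.
\end{lem}

\begin{proof}
\textbf{1.} Fix $\delta>0$. By Fubini's theorem, almost every $t_2\in(t_1,T)$ is ordinary for almost every $y$. Fix such a $t_2$. Call $y$ good if $t_2$ is ordinary for $\gamma_y$ and the conclusion of Proposition \ref{tangent} holds. For a good label we can divide $[t_1,t_2]$ at ordinary times into finitely many intervals. Each of them either contains no tangency or is a short interval about one tangency, and the last is of the first kind.

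By inner regularity and compactness, there are finitely many disjoint compact sets $K_l$ of good labels that cover the fixed support of $a$ up to measure $\delta^2$. We can arrange that each lies in one set $K_\iota$, and is so small that Propositions \ref{KM} and \ref{airy} apply near it on all the successive intervals. Then $\kappa_y(t,t_1)$ has a constant value $\kappa_l$ for $y\in K_l$ and $t$ near $t_2$.

\textbf{2.} Let $b_l$ be the mollification of $\one_{K_l}(y)D_y(t_1)a(y)$ at scale $\eps^\mu$. Choose $\mu$ so that $k\mu<1/6$ for all the integers $k$ that occur. By \eqref{moll} the errors in the two propositions tend to $0$. With \eqref{E} we obtain a compact interval $I\subset(t_1,T)$ about $t_2$ on which
\[
\limsup_{\eps\to0}\,\sup_{t\in I}\Big\|\Big(w-\sum_l\kappa_lw_{b_l}\Big)(t)\Big\|_E\le C\delta .
\]
The constant $C$ is independent of $\delta$ and $t_2$.

Let $\phi^{(l)}=\varphi(y)$ be the phase of $w_{b_l}$. Up to $o(1)$ in $L^2(I\times\Omega)$, the function $\sum\kappa_lw_{b_l}$ vanishes and its gradient equals
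\[
\sum_l\one_I(t)\,\kappa_l\,\frac{D_y(t_1)}{D_y(t)}\,(\one_{K_l}a)(y)\,e^{i\phi^{(l)}/\eps}\,d\phi^{(l)} .
\]
The coefficients here are amplitudes, by \eqref{moll} and Lemma \ref{S}(a). The profile of this sum is the restriction of $\zeta W$ to $t\in I$ and $y\in\bigcup K_l$. By \eqref{freq} and \eqref{area}, it differs from $\zeta W$ by at most $C\delta$ at each time in $I$.

\textbf{3.} Finitely many disjoint subintervals of such intervals $I$ cover $(t_1,T)$ up to measure $\delta^2$. At the remaining times $\|w(t)\|_E$ and $\|\zeta W(t)\|$ are bounded. Adding the simple pairs from step \textbf{2} therefore gives an approximation with error at most $C\delta$.
\end{proof}

\begin{prop}\label{linear}
Suppose that $h\sim F$. Let $w$ solve $Pw=h$ with the initial and boundary conditions of \eqref{prob}. Let $(\uu,W)$ solve \eqref{pe1}, \eqref{pe2} with source $F$ and datum \eqref{W0}. Then
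\[
(w,\nabla w)\sim[(\uu,\nabla\uu),0]+(0,\zeta W).
\]
\end{prop}

\begin{proof}
Both problems are linear, and they are stable uniformly in $\eps$ by \eqref{E} and \eqref{PE}. So we may split the data and the source into pieces, and we may approximate each piece.

\textbf{1. The initial data.} The pair $(u_0,u_1)$ contributes the same fixed function to $w$ and $\uu$. For the rest, truncate the Fourier series of the $U_l$. Lemma \ref{onebeam} applies to each term, with $t_1=0$, $\varphi=k\varphi_l$ and $a=iU_{l,k}$. The function $W$ in that lemma is the one constructed in Proposition \ref{linprof}. From now on the initial data are zero.

\textbf{2. Decomposition of the source.} We may suppose that $(h,F)$ is simple. For a slow term $(a_0,[a_0,0])$ we have $w=\uu$ and $W=0$, and Lemma \ref{S}(d) gives the result. Split a term $ae^{i\psi/\eps}$ into its parts on $\{d\psi=0\}$, on $R_\psi$, and on the remaining set.

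The first part is slow by Lemma \ref{S}(b). Divide $R_\psi$ into countably many disjoint Borel sets $R_\nu\subset\{d\psi=d\phi^{(\nu)}\}$, each relatively compact in the domain of a resonant phase $\phi^{(\nu)}$. As $a$ is uniformly bounded, it suffices to treat each of them separately. By Lemma \ref{S}(b),
\begin{equation}\label{regauge}
\one_{R_\nu}ae^{i\psi/\eps}=a_\nu e^{i\phi^{(\nu)}/\eps},\qquad a_\nu=\one_{R_\nu}ae^{i(\psi-\phi^{(\nu)})/\eps},
\end{equation}
with $a_\nu$ an amplitude. The two sides have the same profile.

\textbf{3. Resonant sources.} Let $h=ae^{i\phi/\eps}$ with $\phi$ characteristic. By a partition of unity we can suppose that $a$ is supported in a flow box of $T_\phi$. This box extends from $t_0$ to a rational time $t_1$, and its closure lies in the domain of $\phi$. Let $b$ solve $T_\phi b+(P\phi)b=a$ in the box, with $b(t_0)=0$. By \eqref{transport}, the maps $a\mapsto b$ and $a\mapsto b(t_1)$ are bounded on $L^2$, $L^\infty$ and $H^1$. So $\one_{\{t<t_1\}}b$ and $b(t_1)$ are amplitudes.

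Mollify $a$ at scale $\eps^{1/4}$ and insert the corresponding $\tilde b$ in \eqref{wkb}. The term $\eps P\tilde b$ is $O(\eps^{1/2})$. By \eqref{E},
\[
(w,\nabla w)(t)=(0,be^{i\phi/\eps}d\phi)+o(1)\quad\text{in }L^2(\Omega),\text{ uniformly for }t\le t_1 .
\]
For $t>t_1$ apply Lemma \ref{onebeam}. By \eqref{transport}, the resulting function $W$ satisfies \eqref{pe2} on the beam defined by $\phi(t_1,\cdot)$, and it vanishes off that beam. So it is the solution given by Proposition \ref{linprof}.

\textbf{4. The remainder.} Finally let $h=ae^{i\psi/\eps}$, with $a=0$ on $\{d\psi=0\}\cup R_\psi$. Then $\uu=0$. By \eqref{res} and Lemma \ref{beams}(a), $F$ vanishes almost everywhere on every beam, so $W=0$. We must show that $w\to0$ in $H^1(\Omega_T)$.

By approximation and a partition of unity, we can suppose that $a$ is supported in a small neighborhood of a point $m_0$ with $d\psi(m_0)\ne0$. We can also replace $h$ by $\tilde h=\tilde ae^{i\psi/\eps}$, where $\tilde a$ is the mollification of $a$ at scale $\eps^{1/4}$.

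Suppose first that $p(m_0,d\psi)\ne0$. The function $w_1=-\eps^2\tilde h/p(m,d\psi)$ is $O(\eps)$ in $H^1$, and $Pw_1=\tilde h+O(\eps^{3/4})$. So \eqref{E} gives the result.

\textbf{5.} Suppose instead that $p(m_0,d\psi)=0$. Then $d_x\psi\ne0$ near $m_0$. Let $a$ be supported in a short time interval $(t_0,t_1)$. For $s$ in this interval, let $\phi_{s,\pm}$ be the two characteristic phases that equal $\psi$ on $\{t=s\}$. They are defined on a common neighborhood of the support of $a$.

By Duhamel's formula $w(t)=\int_{t_0}^tw_s(t)\,ds$, where $Pw_s=0$ and $(w_s,\partial_tw_s)(s)=(0,-\tilde h(s))$. Let $b_{s,\pm}$ solve the homogeneous transport equation for $\phi_{s,\pm}$, with value $\mp\tilde a(s)/(\tau_+-\tau_-)$ at $t=s$. By \eqref{wkb}, \eqref{E} and \eqref{moll},
\[
\partial_tw_s=\sum_\pm(\partial_t\phi_{s,\pm})\,b_{s,\pm}\,e^{i\phi_{s,\pm}/\eps}+O(\eps^{1/2})\quad\text{in }L^2(\Omega),
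\]
uniformly for $t_0\le s\le t\le t_1$. The $b_{s,\pm}$ are uniformly bounded, and their gradients are $O(\eps^{-1/4})$. Therefore
\begin{align*}
Q(t)&:=\int_{(t_0,t)\times\Omega}\tilde h\,\overline{\partial_tw}\,dm\\
&=\sum_\pm\int_{t_0}^t\Big(\int_{(s,t)\times\Omega}a\,(\partial_t\phi_{s,\pm})\,\overline{b_{s,\pm}}\,e^{i(\psi-\phi_{s,\pm})/\eps}dm\Big)ds+o(1).
\end{align*}
For each $s$, \eqref{res} shows that $a=0$ almost everywhere on $\{d\psi=d\phi_{s,\pm}\}$. So the inner integral tends to $0$ by Lemma \ref{S}(c). It is uniformly bounded, hence $Q(t)\to0$ boundedly for every $t$.

Multiplying $Pw=\tilde h$ by $\overline{\partial_tw}$ and integrating gives
\[
\|w(t)\|_E^2\le C|Q(t)|+C\int_{t_0}^t\|w(s)\|_E^2ds .
\]
By Gronwall's lemma, $\|w(t)\|_E\to0$ boundedly for $t\le t_1$. Estimate \eqref{E} extends this to $t\le T$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{mt2}}

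\begin{proof}[Proof of part \textup{(b)}]
Set $v^0=0$. Let $v^{\nu+1}=(w,\nabla w)$, where $w$ solves $Pw=f(m,v^\nu)$ with the initial and boundary conditions of \eqref{prob}. Let $V^\nu$ be the iterates of \S\ref{picard}. By Lemma \ref{sim}(b), Proposition \ref{linear} and induction, $v^\nu\sim V^\nu$ for all $\nu$.

By \eqref{E} and the argument of \S\ref{picard}, $v^\nu$ converges to $(u^\eps,\nabla u^\eps)$ in $L^2(\Omega_T)$, uniformly in $\eps$. Likewise $V^\nu\to V^\eps$ uniformly in $\eps$. Hence
\[
(u^\eps,\nabla u^\eps)\sim V^\eps=[(\uu^\eps,\nabla\uu^\eps),0]+(0,\zeta W^\eps).
\]
By the proof of Proposition \ref{linprof}, $W^\eps$ is carried by the characteristic members of $\Phi$. So Lemma \ref{sim}(c) applies, with $v_j=(0,a_j^\eps e^{i\phi_j/\eps}d\phi_j)$. It gives \eqref{main}. It also gives the slowness, since $d\phi_j\ne0$ on $\overline{E_j}$.
\end{proof}

The proof of Lemma \ref{sim}(c) shows that the pair $(\nabla u^\eps-\nabla\uu^\eps,\zeta W^\eps)$ is approximated by simple pairs with $a_0=0$. Such pairs remain simple after multiplication by $\one_A$. So Corollary \ref{energy} follows from Lemma \ref{sim}(a).

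\begin{proof}[Proof of part \textup{(c)}]
\textbf{1.} Fix a sequence satisfying \eqref{conv}. Consider the sequences $[ae^{i\psi/\eps},\psi]$, where $\psi\in\Phi$ and $a$ is bounded, compactly supported in the domain of $\psi$, and independent of $\eps$. Let $\mathcal C$ be their closed span for the seminorm $\limsup\|\cdot\|$. By \eqref{lip} and \eqref{fejer2}, $\cF$ preserves $\mathcal C$.

The linear profile equations preserve it as well. Take $F=[ae^{i\psi/\eps},\psi]$. Then $F(\cdot,0)$ converges in $L^2$ by \eqref{conv}, so $\uu$ converges in $H^1$. Only the part of $F$ over $R_\psi$ contributes to $W$. In \eqref{regauge} the amplitude $a_\nu$ converges in $L^2$, because $\psi-\phi^{(\nu)}\in\Phi$.

We are thus reduced to a fixed amplitude in a flow box of a characteristic member of $\Phi$. In that case \eqref{pe2} shows that $W(\gamma_y(t))$ is $e^{i\varphi(y)/\eps}$ times a function independent of $\eps$. Since $\Phi$ contains a set of sheets for the beam, $\zeta W\in\mathcal C$. The same holds for each term of \eqref{W0}.

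Hence all the iterates $V^\nu$, and their limit $V^\eps$, belong to $\mathcal C$. For every $V\in\mathcal C$ the functions $V(\cdot,0)$ and $\one_{E_j}e^{-i\phi_j/\eps}V(\cdot,d\phi_j)$ converge in $L^2$. This follows from \eqref{conv} and the two formulas in the proof of Lemma \ref{sim}(c).

\textbf{2.} Suppose that $P$, $\partial\Omega$ and the $\varphi_l$ are analytic. The sheets constructed in Lemma \ref{beams} from an analytic $\varphi$ are analytic. Let $\psi$ be an analytic phase. On each component of its domain, $p(m,d\psi)$ vanishes either identically or only on a null set. As resonant phases we can take the restrictions of $\psi$ to the components of the first kind, with the critical points removed. So $\Phi$ can be built from analytic phases.

On each component of its domain, such a phase is either constant or has a null critical set. Countably many constants $c$ occur. A diagonal argument gives a subsequence along which every $e^{ic/\eps}$ converges, and this is \eqref{conv}.
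\end{proof}

Theorem \ref{mt} is contained in Theorem \ref{mt2}.

\section{Examples}\label{examples}

\subsection{One incoming and one reflected phase}
Suppose that propagation and reflection produce only two phases $\phi_i$, $\phi_r$, with independent differentials where both are defined. This is the situation studied in \cite{Che,WW1}. For $kl\ne0$ we have $p(m,k\,d\phi_i+l\,d\phi_r)=2kl\langle d\phi_i,d\phi_r\rangle\ne0$. The integer combinations of $\phi_i$ and $\phi_r$ therefore form an admissible family, and \eqref{conv} holds for every sequence. The mean field and the amplitudes then converge as $\eps\to0$, and \eqref{main} becomes a two-phase expansion with fixed profiles. The structure of the grazing set plays no role.

\subsection{A caustic on the boundary}
Let $P=\Box$ outside the unit disk, and let $\vartheta$ be the polar angle. Every ray of the phases
\[
-t+\vartheta\mp\big(\sqrt{|x|^2-1}-\arccos|x|^{-1}\big)
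\]
is tangent to the circle, so the term $N_{\rm g}$ in \eqref{kappa} is needed. Its coefficient can be checked against the exact solutions
\[
e^{ik(\vartheta-t)}\Big(H_k^{(2)}(k|x|)-\frac{H_k^{(2)}(k)}{H_k^{(1)}(k)}H_k^{(1)}(k|x|)\Big).
\]
The quotient of Hankel functions tends to $e^{2\pi i/3}$. By Debye's formulas, the ratio of the outgoing to the incoming amplitude tends to $-e^{2\pi i/3}e^{-i\pi/2}=e^{-5\pi i/6}$.

\subsection{Resonance in an ellipse}
Let $P=\Box$ inside an ellipse, and consider the rays tangent to a confocal hyperbola. In elliptic coordinates $(\alpha_1,\alpha_2)$ they form four branches, with phases
\[
\phi_{\pm\pm}=-t\pm S_1(\alpha_1)\pm S_2(\alpha_2)
\]
up to constants. Reflections and caustics carry these branches into one another, and
\[
d\phi_{+-}+d\phi_{-+}-d\phi_{++}=d\phi_{--}.
\]
Nonresonance thus fails among the branches of a single family of rays in the simplest cavity. The analytic case of Theorem \ref{mt} applies.

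\subsection{A mean field that does not converge}\label{cantor}
Take $\Omega=\RR$, $P=\Box$ and $f=-|\partial_tu-\partial_xu|$. Let $\psi$ be smooth with $\psi'\ge0$, and let $\psi'$ vanish exactly on a Cantor set $K$ of positive measure. Choose $\chi\in C_c^\infty(\RR;\RR)$ equal to $1$ near $K$. The data
\[
u^\eps(0)=0,\qquad\partial_tu^\eps(0)=w_0^\eps:=\chi\Big(\cos\frac x\eps+\cos\frac{x+\psi(x)}\eps\Big)
\]
have the form \eqref{prob}. The function $w^\eps=(\partial_t-\partial_x)u^\eps$ solves $(\partial_t+\partial_x)w^\eps=|w^\eps|$, so
\[
w^\eps(t,x+t)=w_0^\eps(x)\cosh t+|w_0^\eps(x)|\sinh t .
\]
Since $\psi$ is injective, it pushes absolutely continuous measures to measures without atoms. By Wiener's theorem there is therefore a sequence $\eps\to0$ along which $\one_Ke^{ik\psi/\eps}\rightharpoonup0$ in $L^2$ for every integer $k\ne0$.

Put $g^\eps(t,x+t)=\one_K(x)e^{i\psi(x)/\eps}$ for $T/3<t<2T/3$, and $g^\eps=0$ otherwise. This is an amplitude by Lemma \ref{S}(b), and it tends weakly to $0$. On $K$,
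\[
w_0^\eps=2\cos\frac{\psi}{2\eps}\,\cos\frac{x+\psi/2}\eps .
\]
The mean of $|\cos|$ is $2/\pi$, and the first Fourier coefficient of $|\cos(\vartheta/2)|$ is $2/(3\pi)$. Expanding both factors in Fourier series and using Lemma \ref{S}(c), we find
\[
\int w^\eps\,\overline{g^\eps}\,dm\longrightarrow\frac{8|K|}{3\pi^2}\int_{T/3}^{2T/3}\sinh t\,dt\ne0 .
\]
By \eqref{main} and Lemma \ref{S}(c), $\int(\partial_t-\partial_x)\uu^\eps\,\overline{g^\eps}\,dm$ has the same limit. As $g^\eps\rightharpoonup0$, no subsequence of $\uu^\eps$ converges in $H^1$. The resonance on $K$ has created oscillations at scales between $\eps$ and $1$.

\appendix

\section{Accumulation of reflections}\label{app}

The finite-order case of the next result goes back to Melrose and Sj\"ostrand \cite{MS}; see also \cite[\S24.3]{Hor}. We include a proof of the form we use.

\begin{prop}\label{nozeno}
Assumption \ref{Az} holds if no glancing point of infinite order is a limit of gliding points.
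\end{prop}

For $P=\Box$, the exterior of disjoint convex bodies has no gliding points. A compact analytic hypersurface has no points of infinite order, since it contains no line.

\begin{proof}
\textbf{1.} Suppose that the contacts of a ray accumulate at a finite time. The base point converges to a point of $\partial M$, and the covector stays bounded and away from $0$, as in \eqref{freq}. Use the coordinates \eqref{sf} and the Hamiltonian parameter $s$ of $\lambda^2+q$. Replacing $\zeta$ by $-\zeta$ if necessary, we can suppose that the contacts accumulate as $s\downarrow0$.

Write $\omega=(z,\eta)$, and let $H_q$ be the Hamilton field of $q$ in these variables. Between contacts,
\[
\dot r=2\lambda,\qquad\ddot r=-2q_r(r,\omega),\qquad\dot\omega=H_q(r,\omega).
\]
Reflections do not change $\omega$ or $|\dot r|$, so both are Lipschitz. Also $\dot r$ vanishes somewhere between consecutive contacts. Hence $r,\dot r\to0$ and $\omega\to\omega_0$, and the limit is a glancing point.

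\textbf{2.} Suppose that there are no gliding points near $\omega_0$. Then $q_r(0,\omega)\le0$ on the regular hypersurface $q(0,\omega)=0$, so $q_r(0,\omega)\le C|q(0,\omega)|$ near $\omega_0$. On the ray $q=-\lambda^2$, and therefore $\ddot r\ge-C(r+|\dot r|)$.

Consider an arc of length $\ell$ between consecutive contacts, and let $\nu>0$ be the maximum of $|\dot r|$ on it. We have $\dot r\ge0$ at the start and $\dot r\le0$ at the end. So $\dot r$ decreases by at least $\nu$ on some subinterval, and $\nu\le C\ell(\ell\nu+\nu)$. Thus $\ell$ is bounded below, a contradiction.

\textbf{3.} Suppose that $\omega_0$ is not of infinite order. Let $\omega_g$ solve $\dot\omega_g=H_q(0,\omega_g)$ with $\omega_g(0)=\omega_0$, and put $e(s)=-2q_r(0,\omega_g(s))$. By Gronwall's lemma $|\omega-\omega_g|\le C\int_0^s|r|$, so $|\ddot r-e|\le C\sup_{(0,s]}|r|$. If $e=O(s^k)$, two integrations give
\[
r=O(s^{k+2}),\qquad\dot r=O(s^{k+1}).
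\]
The same estimates apply to the unreflected bicharacteristic through the limit point. So $e$ cannot vanish to infinite order, and $e=\alpha s^k+O(s^{k+1})$ with $\alpha\ne0$.

If $\alpha>0$, then $r$ is strictly convex on each arc and cannot vanish at both ends. If $\alpha<0$, put $G=2q_r(r,\omega)$. This function is continuous across reflections and comparable to $s^k$, and
\[
\dot G=-\dot e+O(s^{k+1})\ge-CG .
\]
The continuous function $\mathcal E=\dot r^2/(2G)+r$ tends to $0$ as $s\downarrow0$, and it satisfies
\[
\dot{\mathcal E}=-\frac{\dot r^2\dot G}{2G^2}\le C\mathcal E .
\]
Hence $\mathcal E\equiv0$, so $r\equiv0$. This is again a contradiction.
\end{proof}

\end{document}
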